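\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{The $L_p$ compression of wreath products for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>2$ and a group $H$ of polynomial growth that is not virtually cyclic, we compute the $L_p$ compression exponent of $G\wr H$ for every finitely generated group $G$. We also find the best possible lower bound for it in terms of the $L_p$ compression exponent of $G$. Polynomial growth can be replaced by the assumption that $H$ has $L_p$ compression exponent at least $\frac12\big(1+\sqrt{1-2/p}\big)$, and this number cannot be lowered. Along the way we determine the smallest Hilbert compression exponent that is compatible with a given $L_p$ compression exponent.
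\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group with word metric $d_G$. A map $u:G\to L_p$ has \emph{compression} $a$ if it is Lipschitz and $\|u(x)-u(y)\|_p\ge c\,d_G(x,y)^a$ for some $c>0$ and all distinct $x,y\in G$. The supremum of the $a\in[0,1]$ for which such a map exists is the $L_p$ compression exponent $\alpha_p^*(G)$. This invariant goes back to Guentner and Kaminker~\cite{GK}, and much of its theory was developed on wreath products\footnote{An element of $G\wr H$ is a pair $(f,x)$, where the lamp configuration $f:H\to G$ is finitely supported and $x\in H$ is the position of the lamplighter. A generator either moves $x$ along an edge of $H$ or moves $f(x)$ along an edge of $G$. The group of order $2$ is denoted $C_2$.}~\cite{ANP,NP08,NP}.

Naor and Peres~\cite[Theorem 3.1]{NP} proved that if $G$ is nontrivial, $H$ has polynomial growth and $p\in[1,2]$, then
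\begin{equation}\label{eq:NP}
\alpha_p^*(G\wr H)\ge\min\left\{\alpha_p^*(G),\frac1p\right\}.
\end{equation}
When the growth is at least quadratic, they deduced that $\alpha_p^*(\Z\wr H)=\alpha_p^*(C_2\wr H)=\max\{1/p,1/2\}$ for all $p\ge1$. Later, Li~\cite{Li} showed that wreath products preserve positivity of the Hilbert compression exponent. Brieussel and Zheng~\cite{BZ} computed the equivariant exponent of $G\wr\Z$ for $p\le2$, and constructed a solvable group with $\alpha_p^*>\alpha_2^*=2/3$ for all $p>2$. The question from~\cite{NP} whether $C_2\wr\Z^2$ admits a bi-Lipschitz embedding into $L_1$ was recently answered negatively in~\cite{ACC}.

This paper concerns the range $p>2$, where $\alpha_p^*(G\wr H)$ was not determined for general $G$. Write $\alpha=\alpha_p^*(G)$, and let $H$ have polynomial growth that is at least quadratic. Corollary 2.2 of~\cite{NP} and the obvious upper bound give
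\begin{equation}\label{eq:old}
\min\left\{\alpha,\frac{p\alpha}{2p\alpha+p-2}\right\}\le\alpha_p^*(G\wr H)\le\min\left\{\alpha,\frac12\right\}.
\end{equation}
The two sides differ for every $\alpha>1/p$. By analogy with~\eqref{eq:NP} one might expect the right-hand side to be the true value. We show that it is not, and we find the true value.

The answer involves embeddings into $L_p$ and $L_2$ simultaneously. For $\theta\in[0,1]$ let $\alpha_{p,\theta}^*(G)$ be the supremum of the $a\in[0,1]$ for which there are $c>0$ and Lipschitz maps $u:G\to L_p$ and $v:G\to L_2$ such that
$$
x\ne y\implies\|u(x)-u(y)\|_p^\theta\,\|v(x)-v(y)\|_2^{1-\theta}\ge c\,d_G(x,y)^a.
$$
Thus $\alpha_{p,0}^*=\alpha_2^*$ and $\alpha_{p,1}^*=\alpha_p^*$. Put
$$
\sigma_p(G)=\sup_{\theta\in[0,1]}\min\left\{\alpha_{p,\theta}^*(G),\frac\theta p+\frac{1-\theta}2\right\},
\qquad
\tau_p=\frac{1+\sqrt{1-2/p}}2,
$$
and
$$
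\Psi_p(\alpha)=\begin{cases}
\alpha&\text{if }0\le\alpha\le1/p,\\[3pt]
\dfrac{p\alpha}{2p\alpha+p-2}&\text{if }1/p\le\alpha\le1/2,\\[9pt]
\dfrac{p\alpha^2}{2p\alpha-1}&\text{if }1/2\le\alpha\le\tau_p,\\[7pt]
1/2&\text{if }\tau_p\le\alpha\le1.
\end{cases}
$$

Our main result (Corollary~\ref{cor:main} and Theorem~\ref{thm:sharp}) is as follows. Let $p>2$. Suppose that $H$ is not virtually cyclic and $\alpha_p^*(H)\ge\tau_p$; the second condition holds for all groups of polynomial growth by Assouad's theorem~\cite{Ass}. Then every nontrivial finitely generated group $G$ satisfies
\begin{equation}\label{eq:main}
\alpha_p^*(G\wr H)=\sigma_p(G)\ge\Psi_p\big(\alpha_p^*(G)\big).
\end{equation}
In particular, $\alpha_p^*(\Z\wr H)=\alpha_p^*(C_2\wr H)=1/2$. Moreover, for every $\alpha\in(0,1]$ there is a finitely generated group $G_\alpha$ such that, for all such $H$,
\begin{equation}\label{eq:sharp}
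\alpha_p^*(G_\alpha)=\alpha,\qquad\alpha_p^*(G_\alpha\wr H)=\Psi_p(\alpha),\qquad\alpha_p^*(C_2\wr G_\alpha)\le\Psi_p(\alpha).
\end{equation}

Hence the inequality in~\eqref{eq:main} is the optimal form of~\eqref{eq:NP} for $p>2$. It strictly improves the lower bound in~\eqref{eq:old} whenever $\alpha>1/2$, and~\eqref{eq:sharp} shows that the earlier bound was sharp for $\alpha\le1/2$. Since $\Psi_p(\alpha)<1/2$ for $\alpha<\tau_p$, the last assertion of~\eqref{eq:sharp} shows that the threshold $\tau_p$ in the assumption on $H$ cannot be lowered. For base groups below this threshold we reduce the computation of $\alpha_p^*(G\wr H)$ to the case $G=C_2$, but we do not settle that case.

The exact formula in~\eqref{eq:main} is proved in Sections~\ref{sec:formula} and~\ref{sec:rosenthal}. It implies that $\alpha_p^*(G\wr H)=1/2$ if and only if $\alpha_2^*(G)\ge1/2$, so a good embedding of $G\wr H$ into $L_p$ forces a good embedding of $G$ into Hilbert space. This is reminiscent of the Kadec--Pe\l czy\'nski dichotomy~\cite{KP}. Our tool is a refinement of the Markov type $2$ inequality for $L_p$~\cite{Ball,NPSS}, in the spirit of Rosenthal's inequality~\cite{Ros}. It says that if some transitions of a reversible chain are dominated by the others in Hilbert space, then their contribution to the displacement in $L_p$ grows like $t^{1/p}$ rather than $t^{1/2}$.

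To pass from $\sigma_p$ to $\Psi_p$, we show in Section~\ref{sec:hilbert} that for every finitely generated group,
\begin{equation}\label{eq:Theta}
\alpha_2^*(G)\ge\Theta_p\big(\alpha_p^*(G)\big),\qquad\text{where}\quad
\Theta_p(\alpha)=\begin{cases}0&\text{if }\alpha\le1/2,\\[2pt]\alpha\cdot\dfrac{\alpha-1/2}{\alpha-1/p}&\text{if }\alpha\ge1/2.\end{cases}
\end{equation}
The groups $G_\alpha$ attain equality here too. They are built in Sections~\ref{sec:central} and~\ref{sec:codes}, by placing quotients of Hamming spaces by codes of Reed--Muller type in the center of a finitely generated group. Quotients by codes were used for non-embeddability by Khot and Naor~\cite{KN}, and for compression exponents by Austin~\cite{Aus}. Here the local decodability of the code is what distinguishes $L_p$ from $L_2$.

\section{Preliminaries}

We fix $p\in(2,\infty)$ from now on. Constants implicit in $\lesssim$ may depend on $p$ and on the groups, exponents and embeddings fixed at the start of a proof. For a map $u$ into a normed space we write $\nabla u(x,y)=u(y)-u(x)$. If $u$ is Hilbert-valued and $\mu$ is a measure on pairs, we put $\En_\mu(u)=\int\|\nabla u\|^2d\mu$. An inequality $\En_\mu\le C\En_\kappa$ that holds for real functions also holds for Hilbert-valued ones.

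The spaces $L_2$, $\ell_p(L_2)$ and $\ell_p(L_p)$ embed isometrically into $L_p$, so direct sums of maps into these spaces can be viewed as maps into $L_p$. In infinite direct sums we translate each summand so that it vanishes at the identity. By passing to an ultralimit~\cite{Hei}, it suffices to construct maps into $L_p$ or $L_2$ on each ball of a group, with bounds independent of the ball.

The Mazur map $\M f=|f|^{p/2}\operatorname{sign}f$ satisfies, on any measure space,
\begin{equation}\label{eq:mazur}
\|f-g\|_p^{p/2}\lesssim\|\M f-\M g\|_2\lesssim\max\{\|f\|_p,\|g\|_p\}^{p/2-1}\|f-g\|_p;
\end{equation}
see~\cite[Chapter 9]{BL}.

Given $(f,x),(g,y)\in G\wr H$, let $A=\{z:f(z)\ne g(z)\}$, and let $T$ be the length of a shortest path in $H$ from $x$ to $y$ that visits all of $A$. Then
\begin{equation}\label{eq:metric}
d_{G\wr H}\big((f,x),(g,y)\big)=T+\sum_{z\in H}d_G(f(z),g(z)).
\end{equation}
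In particular, $G\wr H$ contains isometric copies of $G$ and, if $G$ is nontrivial, of $C_2\wr H$. By~\cite[Lemma 2.1]{NP}, for every $\beta<\alpha_p^*(C_2\wr H)$ there is a Lipschitz map $G\wr H\to L_p$ that separates these two points by $\gtrsim(T+|A|)^\beta$. (It is obtained by replacing each pair consisting of a site and a nontrivial lamp value by an independent random bit.)

\section{A formula for the $L_p$ compression of $G\wr H$}\label{sec:formula}

In this section and the next, $G$ and $H$ are finitely generated, $G$ is nontrivial, and $H$ is not virtually cyclic.

\begin{thm}\label{thm:formula}
We have $\alpha_p^*(G\wr H)=\min\{\sigma_p(G),\alpha_p^*(C_2\wr H)\}$.
\end{thm}

The upper bound rests on the following proposition, which is proved in Section~\ref{sec:rosenthal}.

\begin{prop}\label{prop:product}
Suppose that $F:G\wr H\to L_p$ has compression $\beta\in[1/p,1]$. Let $r,U,V\ge1$, and let $\mu,\kappa$ be finitely supported symmetric probability measures on $G\times G$, supported on pairs at distance at least $r$ and at most $1$, respectively. Assume that $\En_\mu\le V^2\En_\kappa$, and that $\int\|\nabla u\|_p^p\,d\mu\le U^p$ for all $1$-Lipschitz $u:G\to L_p$. Then for every $\e>0$ and $N\ge1$,
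$$
(Nr)^\beta\le C(NV^2)^\e\left(N^{1/2}V+N^{1/p}U\right),
$$
where $C$ does not depend on $N,r,U,V,\mu,\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $0<\beta<\sigma_p(G)$. Choose $\theta$ and Lipschitz maps $u,v$ such that $\|\nabla u\|_p^\theta\|\nabla v\|_2^{1-\theta}\gtrsim d_G^\beta$ and $\beta\le1/q$, where $1/q=\theta/p+(1-\theta)/2$. The map
$$
(f,x)\mapsto\big(u(f(z))\big)_{z\in H}\oplus\big(v(f(z))\big)_{z\in H}\in\ell_p(L_p)\oplus\ell_2(L_2)
$$
is Lipschitz. For two configurations $f,g$, let $u_z$, $v_z$ and $d_z$ be the values of $\|\nabla u\|_p$, $\|\nabla v\|_2$ and $d_G$ at $(f(z),g(z))$. H\"older's inequality gives
$$
\Big(\sum_zu_z^p\Big)^{\theta/p}\Big(\sum_zv_z^2\Big)^{(1-\theta)/2}
\ge\Big(\sum_z\big(u_z^\theta v_z^{1-\theta}\big)^q\Big)^{1/q}
\gtrsim\Big(\sum_zd_z^{\beta q}\Big)^{1/q}\ge\Big(\sum_zd_z\Big)^\beta.
$$
If also $\beta<\alpha_p^*(C_2\wr H)$, the direct sum with the map described after~\eqref{eq:metric} has compression $\beta$. This proves the lower bound.

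Conversely, let $F:G\wr H\to L_p$ have compression $\beta$. Clearly $\beta\le\alpha_p^*(C_2\wr H)$ and $\beta\le\alpha_p^*(G)$. If $\beta\le1/p$, the choice $\theta=1$ shows that $\beta\le\sigma_p(G)$. So assume that $\beta>1/p$. Apply Proposition~\ref{prop:product} with $\mu=\kappa$ supported on one edge and $r=U=V=1$. Letting $N\to\infty$ gives $\beta\le1/2$.

Fix $b\in(1/p,\beta)$. We claim that for all $r,N\ge1$ there are $1$-Lipschitz maps $u:G\to L_p$ and $v:G\to L_2$ such that
\begin{equation}\label{eq:claim}
\max\left\{N^{1/p}\|\nabla u\|_p,\ N^{1/2}\|\nabla v\|_2\right\}\gtrsim(Nr)^b
\end{equation}
on all pairs at distance at least $r$. Put $U=(Nr)^bN^{-1/p}\ge1$ and $V=(Nr)^bN^{-1/2}$. If $V\le1$ or $Nr$ is bounded, take $v$ to be a multiple of an injection onto an orthonormal set. Assume therefore that $V>1$ and $Nr$ is large.

Fix a ball $B\subseteq G$. Consider the functions $U^{-p}\|\nabla u\|_p^p+V^{-2}\|\nabla v\|_2^2$, where $u$ and $v$ are defined on $B$ and are $1$-Lipschitz along its edges. These functions form a convex set, by taking direct sums. It suffices to show that one of them is at least $1/2$ on all pairs in $B$ at distance at least $r$. If not, the separation theorem gives a symmetric probability measure $\mu$ on such pairs against which all of these functions have integral at most $1/2$. Then $\int\|\nabla u\|_p^pd\mu\le U^p$ for every $1$-Lipschitz $u$, and
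$$
\En_\mu(v)\le V^2\max_{\text{edges of }B}\|\nabla v\|_2^2\qquad\text{for every }v:B\to L_2.
$$
The functions $\|\nabla v\|_2^2$ whose sum over the edges equals $1$ form a compact convex set. The minimax theorem therefore gives a symmetric probability measure $\kappa$ on the edges with $\En_\mu\le V^2\En_\kappa$. Since $NV^2=(Nr)^{2b}\le Nr$, Proposition~\ref{prop:product} yields $(Nr)^\beta\le2C(Nr)^{b+\e}$. For $\e<\beta-b$ this is false when $Nr$ is large, which proves the claim.

Now take the direct sums of these maps over all $r,N\in\{1,2,4,\dots\}$, with weights $(Nr)^{-\e}$, where $b'=b-\e>1/p$. We obtain Lipschitz maps $u,v$ such that, for all distinct points and all real $N\ge1$,
$$
\max\left\{N^{1/p}\|\nabla u\|_p,\ N^{1/2}\|\nabla v\|_2\right\}\gtrsim(Nd_G)^{b'}.
$$
We may assume that $v$ is injective and, after replacing $u$ by $u\oplus v$, that $\|\nabla u\|_p\ge\|\nabla v\|_2$. Define $\theta$ by $b'=\theta/p+(1-\theta)/2$. For a given pair, choose $N\ge1$ so that the two terms of the maximum coincide. Their common value is $N^{b'}\|\nabla u\|_p^\theta\|\nabla v\|_2^{1-\theta}$. Hence $\alpha_{p,\theta}^*(G)\ge b'$, and so $\sigma_p(G)\ge b'$. Let $b'\to\beta$.
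\end{proof}

\begin{remark}
{\em The definition gives
\begin{equation}\label{eq:interp}
\theta\alpha_p^*(G)+(1-\theta)\alpha_2^*(G)\le\alpha_{p,\theta}^*(G)\le\theta+(1-\theta)\alpha_2^*(G).
\end{equation}
It follows that $\sigma_p(G)=1/2$ if and only if $\alpha_2^*(G)\ge1/2$.}
\end{remark}

\section{A Rosenthal inequality for reversible Markov chains}\label{sec:rosenthal}

Proposition~\ref{prop:product} will follow from the next theorem, whose implicit constant depends only on $p$.

\begin{thm}\label{thm:rosenthal}
Let $\Omega$ be a finite set, and let $\mu,\kappa$ be symmetric nonnegative measures on $\Omega\times\Omega$ whose sum is a probability measure. Let $(Z_s)$ be the stationary reversible Markov chain for which $(Z_0,Z_1)$ has law $\mu+\kappa$. If $\En_\mu\le\En_\kappa$, then for every $F:\Omega\to L_p$ and every even $t\ge2$,
\begin{equation}\label{eq:rosenthal}
\E\|F(Z_t)-F(Z_0)\|_p^p\lesssim t^{p/2}\int\|\nabla F\|_p^p\,d\kappa+t\int\|\nabla F\|_p^p\,d\mu.
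\end{equation}
\end{thm}

We first prove a weighted form of the hypothesis.

\begin{lem}\label{lem:weighted}
If $\En_\mu\le\En_\kappa$, then for all $F:\Omega\to\R$, $w:\Omega\to[0,\infty)$ and $\delta>0$,
$$
\int w(x)^{p-2}|\nabla F(x,y)|^2d\mu\lesssim\int w(x)^{p-2}|\nabla F(x,y)|^2d\kappa+\delta^2\En_\kappa\big(w^{p/2}\big)+\delta^{2-p}\int|\nabla F|^pd\mu.
$$
\end{lem}

\begin{proof}
Fix a smooth function $\chi$ supported in $[0,1]$ with $\|\chi\|_2=1$. For $b>0$ and $a\in\R$ define $T(b,a)\in L_2(\R;\mathbb C)$ by
$$
T(b,a)(s)=b^{p/2}\chi(s-\log b)\exp\left(\mathrm i\,ae^{-s}/\delta\right),
$$
and put $T(0,a)=0$. Differentiating in $b$ gives $\|T(b,a)-T(b',a)\|\lesssim|b^{p/2}-(b')^{p/2}|$. Also,
$$
\|T(b,a)-T(b,a')\|^2\le\delta^{-2}b^{p-2}|a-a'|^2,
$$
and the reverse inequality holds up to a constant factor when $|a-a'|\le\delta b$. Set $\Phi(x)=T(w(x),F(x))$ and $S=\{(x,y):|\nabla F(x,y)|\le\delta w(x)\}$. Then
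\begin{align*}
\delta^{-2}\int_Sw(x)^{p-2}|\nabla F|^2d\mu&\lesssim\En_\mu(\Phi)+\En_\mu\big(w^{p/2}\big)\le\En_\kappa(\Phi)+\En_\kappa\big(w^{p/2}\big)\\
&\lesssim\delta^{-2}\int w(x)^{p-2}|\nabla F|^2d\kappa+\En_\kappa\big(w^{p/2}\big).
\end{align*}
Outside $S$ we have $w(x)^{p-2}|\nabla F|^2\le\delta^{2-p}|\nabla F|^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rosenthal}]
By integration we may assume that $F$ is real-valued. Let $\mathcal R$ be the right-hand side of~\eqref{eq:rosenthal}, and put $q=p/2$. Let $P$ be the transition operator and $\pi$ the stationary measure, which we may assume has full support. Define
$$
\gamma_\mu(x)=\frac1{\pi(x)}\sum_y\mu(x,y)|\nabla F(x,y)|^2,
$$
and define $\gamma_\kappa$ likewise.

As in~\cite{NPSS}, we use the decomposition
\begin{equation}\label{eq:fb}
F(Z_t)-F(Z_0)=\sum_{s<t,\ s\text{ odd}}\big(F(Z_{s+1})-PF(Z_s)\big)-\sum_{s<t,\ s\text{ odd}}\big(F(Z_{s-1})-PF(Z_s)\big).
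\end{equation}
The first sum is a martingale whose increments have conditional variance at most $(\gamma_\mu+\gamma_\kappa)(Z_s)$. The second is a martingale in reversed time, and has the same law. Burkholder's martingale version of Rosenthal's inequality~\cite[Theorem 21.1]{Bur} gives
$$
\E|F(Z_t)-F(Z_0)|^p\lesssim\E\Big(\sum_{s=0}^{t-1}(\gamma_\mu+\gamma_\kappa)(Z_s)\Big)^q+t\int|\nabla F|^pd(\mu+\kappa).
$$
By Jensen's inequality, the contribution of $\gamma_\kappa$ is at most a multiple of $t^q\int|\nabla F|^pd\kappa$. It remains to prove that $\E A^q\lesssim\mathcal R$, where $A=A_{t-1}$, $A_s=\sum_{j=0}^s\gamma_\mu(Z_j)$ and $A_{-1}=0$.

Put $h=\sum_{s\ge0}(1-1/t)^sP^s\gamma_\mu$. Following Garsia~\cite{Gar}, write
$$
A^q\le q\sum_{s=0}^{t-1}\gamma_\mu(Z_s)A_s^{q-1}=q\sum_{s=0}^{t-1}\big(A_s^{q-1}-A_{s-1}^{q-1}\big)(A-A_{s-1}).
$$
Since $\E[A-A_{s-1}\mid Z_0,\dots,Z_s]\le4h(Z_s)$, we get $\E A^q\le4q\,\E[A^{q-1}\max_{s<t}h(Z_s)]$. By H\"older's inequality, $\E A^q\lesssim\E\max_{s<t}h(Z_s)^q$.

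For any $g:\Omega\to\R$, Doob's inequality and~\eqref{eq:fb} give $\E\max_{s\le t}|g(Z_s)-g(Z_0)|^2\lesssim t\,\En_{\mu+\kappa}(g)$. (For odd times, bound the square of the last increment by the sum of the squares of all increments.) Take $w=\sqrt h$ and $g=w^{p/2}$. With norms taken in $L_p(\pi)$, we obtain
\begin{equation}\label{eq:A}
\E A^q\lesssim\|w\|_p^p+t\,\En_{\mu+\kappa}\big(w^{p/2}\big).
\end{equation}

Next, let $I=\int\gamma_\mu h^{q-1}d\pi=\int w(x)^{p-2}|\nabla F|^2d\mu$. We have $\gamma_\mu=h/t+(1-1/t)(h-Ph)$, and $(a-b)(a^{q-1}-b^{q-1})\gtrsim(a^{q/2}-b^{q/2})^2$ for $a,b\ge0$. Hence
\begin{equation}\label{eq:I}
tI\gtrsim\|w\|_p^p+t\,\En_{\mu+\kappa}\big(w^{p/2}\big).
\end{equation}
Apply Lemma~\ref{lem:weighted} with a small constant $\delta=\delta(p)$. By~\eqref{eq:I}, the term $\delta^2\En_\kappa(w^{p/2})$ can be absorbed into the left-hand side. H\"older's inequality and a second use of~\eqref{eq:I} then give
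$$
tI\lesssim t\|w\|_p^{p-2}\Big(\int|\nabla F|^pd\kappa\Big)^{2/p}+t\int|\nabla F|^pd\mu\lesssim(tI)^{1-2/p}\mathcal R^{2/p}+\mathcal R.
$$
Thus $tI\lesssim\mathcal R$, and~\eqref{eq:A} and~\eqref{eq:I} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Put $t=2\lceil NV^2\rceil$. There are $1\le R\lesssim t^{\e/2}$, a finite set $Y\subseteq H$ and a symmetric stochastic matrix $Q$ on $Y$, with steps of length at most $R$, such that
\begin{equation}\label{eq:green}
\sum_{s=0}^tQ^s(y,y)\le R\qquad\text{for all }y\in Y.
\end{equation}
Indeed, if $H$ is virtually nilpotent, then it contains $\Z^2$. In this case take the walk on $\{1,\dots,t\}^2$ whose coordinates move independently by $\pm1$ and stay put when blocked; the sum in~\eqref{eq:green} is $O(\log t)$. Otherwise, Gromov's theorem in the form of~\cite{DW} shows that the growth function of $H$ eventually exceeds every polynomial. Then take $t$ points in a ball of radius $O(t^{\e/2})$, and $Q\equiv1/t$.

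Let $\pi_0$ be the average of the marginals of $\mu$ and $\kappa$, and let $B$ be its support. Add mass on the diagonal to $(V^{-2}\mu+\kappa)/(8R)$ so that its marginals become $\pi_0$. This defines a reversible chain on $B$ that moves with probability at most $1/(4R)$ from each state.

Consider the following chain $(Z_s)$ on $B^Y\times Y\subseteq G\wr H$. With probability $1/2$ the lamplighter moves according to $Q$. Otherwise, the lamp at the current position makes one step of the chain on $B$. This chain is reversible with respect to the product of $\pi_0^Y$ and the uniform measure on $Y$, and we start it from this measure.

Write the law of $(Z_0,Z_1)$ as $\tilde\mu+\tilde\kappa$, where $\tilde\mu$ is the part that comes from $\mu$. Apply the hypotheses with the position and all the other lamps fixed. This gives
$$
\En_{\tilde\mu}\le\En_{\tilde\kappa},\qquad\int\|\nabla F\|_p^pd\tilde\mu\lesssim V^{-2}U^p.
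$$
Also $\|\nabla F\|_p\lesssim R$ on the support of $\tilde\kappa$. By Theorem~\ref{thm:rosenthal},
\begin{equation}\label{eq:upper}
\big(\E\|F(Z_t)-F(Z_0)\|_p^p\big)^{1/p}\lesssim RN^{1/2}V+N^{1/p}U.
\end{equation}

A given step changes a lamp by distance at least $r$ with probability at least $1/(16RV^2)$. Condition on the two endpoints of such a step. The lamplighter follows the chain $(I+Q)/2$, for which the sum in~\eqref{eq:green} is at most $2R$. Each step changes a lamp with conditional probability at most $1/(8R)$. So the expected number of later changes of the same lamp, up to time $t$, is at most $1/4$. By reversibility the same holds for earlier changes. With probability at least $1/2$, the step is therefore the only change of that lamp. Hence
$$
\E\,d_{G\wr H}(Z_t,Z_0)\ge\frac{tr}{32RV^2}\gtrsim\frac{Nr}R.
$$
Since $\beta p\ge1$, Jensen's inequality shows that the left-hand side of~\eqref{eq:upper} is $\gtrsim(Nr/R)^\beta$, as required.
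\end{proof}

\section{From $L_p$ compression to Hilbert compression}\label{sec:hilbert}

We now prove~\eqref{eq:Theta} and deduce~\eqref{eq:main}.

\begin{thm}\label{thm:hilbert}
Every finitely generated group $G$ satisfies $\alpha_2^*(G)\ge\Theta_p(\alpha_p^*(G))$.
\end{thm}

The proof alternates localization with the Mazur map. This scheme was used for random partitions of finite subsets of $L_p$ by Naor and Ren~\cite{NR} and by Krauthgamer, Petruschka and Sapir~\cite{KPS}. We apply it to partitions of unity in $\ell_2$.

\begin{proof}
Let $\phi:G\to L_p$ have compression $a>1/2$, and fix a ball $B\subseteq G$. Call $\xi:B\to\ell_2$ a \emph{$\Delta$-partition} if its values are nonnegative unit vectors and, for each coordinate $j$, the support $B_j$ of $\xi_j$ satisfies $\operatorname{diam}\phi(B_j)\le\Delta$. For $\Delta\ge1$ we then have $\log|B_j|\lesssim\Delta^{1/a}$. By translating $\phi$ and applying~\eqref{eq:mazur}, we obtain Hilbert-valued maps $m_j$ on $B_j$ with
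\begin{equation}\label{eq:mj}
\|\nabla\phi\|_p^{p/2}\lesssim\|\nabla m_j\|\lesssim\Delta^{p/2-1}\|\nabla\phi\|_p.
\end{equation}

Given $L$-Lipschitz maps $\eta_j$ from $B_j$ to the unit sphere of a Hilbert space, define $\xi'(x)=\bigoplus_j\xi_j(x)\eta_j(x)$. Then
$$
\|\xi'(x)-\xi'(y)\|^2=\|\xi(x)-\xi(y)\|^2+\sum_j\xi_j(x)\xi_j(y)\|\eta_j(x)-\eta_j(y)\|^2,
$$
so that
\begin{equation}\label{eq:refine}
\Lip(\xi')^2\le\Lip(\xi)^2+L^2.
\end{equation}

We first use this to halve $\Delta$. By the Johnson--Lindenstrauss lemma~\cite{JL}, we may assume that $m_j$ takes values in $\R^k$ with $k\lesssim\Delta^{1/a}$. Define $\omega:\R\to\ell_2(\Z)$ by $\omega(s)_i=\cos\big(\frac\pi2(s-i)\big)\mathbf1_{|s-i|<1}$, and put $\omega_k(s_1,\dots,s_k)=\omega(s_1)\otimes\cdots\otimes\omega(s_k)$. The values of $\omega_k$ are nonnegative unit vectors, and each of its coordinates is supported in a cube of side $2$. It is $\frac\pi2$-Lipschitz for the Euclidean norm, because $1-\prod c_i\le\sum(1-c_i)$ for $c_i\in[0,1]$.

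Take $\eta_j=\omega_k(C\sqrt k\,\Delta^{-p/2}m_j)$ with a large constant $C$. By~\eqref{eq:mj}, $\xi'$ is a $(\Delta/2)$-partition and $L\lesssim\Delta^{1/(2a)-1}$. Start from a constant map, which is a $\Delta$-partition for large $\Delta$, and iterate. Since $a>1/2$, the terms added in~\eqref{eq:refine} form a convergent geometric series. Thus for every $\Delta\ge1$ there is a $\Delta$-partition $\xi$ with $\Lip(\xi)\lesssim\Delta^{1/(2a)-1}$, uniformly in $B$.

Now fix $r\ge1$ and take such a partition with $\Delta=r^{pa^2/(pa-1)}$. The Gaussian kernel is positive definite, so there are unit vectors $\eta_j(x)$ with
$$
\langle\eta_j(x),\eta_j(y)\rangle=\exp\left(-r^{-ap}\|m_j(x)-m_j(y)\|^2\right).
$$
By~\eqref{eq:mj} and~\eqref{eq:refine}, the resulting map $\xi'$ satisfies
$$
\Lip(\xi')\lesssim\Delta^{1/(2a)-1}+\Delta^{p/2-1}r^{-ap/2}=2r^{-\Theta_p(a)}.
$$
If $d_G(x,y)\ge r$, then $\langle\xi'(x),\xi'(y)\rangle\le e^{-c}$ for a constant $c>0$. Let $B$ exhaust $G$, and take the direct sum of the maps $r^{\Theta_p(a)-\e}\xi'$ over $r\in\{1,2,4,\dots\}$. This map has compression $\Theta_p(a)-\e$.
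\end{proof}

For base groups of polynomial growth, the next lemma is contained in~\eqref{eq:NP}. Like the embeddings in~\cite{NP,CSV,Li}, its proof records the lamps on sets that avoid the lamplighter.

\begin{lem}\label{lem:base}
If $\alpha_2^*(H)\ge1/2$, then $\alpha_2^*(C_2\wr H)\ge1/2$.
\end{lem}

\begin{proof}
Let $v:H\to L_2$ be $1$-Lipschitz with compression $a\in(0,1/2)$, and let $X$ be an isonormal Gaussian process on $L_2$. For $\lambda\in2^\Z$ put $\xi_x=\exp\big(X(v(x))/\lambda-\|v(x)\|^2/\lambda^2\big)$. Then
$$
\E\xi_x\xi_y=\exp\left(-\frac{\|v(x)-v(y)\|^2}{2\lambda^2}\right).
$$
For $s\in2^\Z$ let $D_s=\{z\in H:\xi_z\ge s\}$ and $h_s(x)=\min\{s/2,(s-\xi_x)_+\}$. Let $(e_f)$ be an orthonormal set indexed by lamp configurations, and define the Hilbert-valued map
$$
F_\lambda(f,x)=\lambda\Big(h_s(x)\big(e_{f\mathbf1_{D_s}}-e_0\big)\Big)_{s\in2^\Z}.
$$
Switching the lamp at $x$ leaves $F_\lambda$ unchanged, because $h_s=0$ on $D_s$. Also $\sum_s|h_s(x)-h_s(y)|\le|\xi_x-\xi_y|$. Hence $F_\lambda$ is $\sqrt2$-Lipschitz.

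Let $(f,x)$ and $(g,y)$ be at distance $D\ge1$. For $r\in\{1,2,4,\dots\}$ choose a maximal set $A_r\subseteq\{f\ne g\}$ whose points are at distance at least $r$ from each other and from $x,y$. Joining each point of $A_r$ to $A_{2r}\cup\{x,y\}$ shows that
\begin{equation}\label{eq:tsp}
D\lesssim1+d_H(x,y)+\sum_{r\le D}r|A_r|.
\end{equation}

Fix $r$ with $N=|A_r|\ge1$. Choose $\lambda\asymp r^a/\sqrt{\log(N+1)}$ so that $\E\xi_z\xi_{z'}\le1/(16(N+1))$ whenever $d_H(z,z')\ge r$. For $z\in A_r$, let $E_z$ be the event that $\xi_z>8\xi_{z'}$ for all other $z'\in A_r\cup\{x,y\}$. These events are disjoint, and
$$
\E\xi_z^2\mathbf1_{E_z}\ge1-8\sum_{z'}\E\xi_z\xi_{z'}\ge\frac12.
$$
On $E_z$, the level $s$ with $s\le\xi_z<2s$ has $z\in D_s$ and $h_s(x)=h_s(y)=s/2$. Therefore $\|F_\lambda(f,x)-F_\lambda(g,y)\|^2\gtrsim\lambda^2N$.

Since $N,r\le D$ and $\sqrt Nr^a\ge(Nr)^a$, it follows from~\eqref{eq:tsp} that
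$$
(f,x)\mapsto f\oplus v(x)\oplus\bigoplus_{\lambda\in2^\Z}\min\{\lambda,1/\lambda\}^\e F_\lambda(f,x)
$$
has compression $a-2\e$. Here $f$ is viewed as an element of $\ell_2(H)$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that $H$ is not virtually cyclic, and that $\alpha_p^*(H)\ge\tau_p$ or, more generally, $\alpha_2^*(H)\ge1/2$. Then~\eqref{eq:main} holds for every nontrivial finitely generated group $G$.
\end{cor}

\begin{proof}
The function $\Theta_p$ is nondecreasing and $\Theta_p(\tau_p)=1/2$, so Theorem~\ref{thm:hilbert} shows that the first assumption implies the second. Lemma~\ref{lem:base} gives $\alpha_p^*(C_2\wr H)\ge1/2\ge\sigma_p(G)$. Hence $\alpha_p^*(G\wr H)=\sigma_p(G)$ by Theorem~\ref{thm:formula}. The inequality in~\eqref{eq:main} follows from~\eqref{eq:interp}, Theorem~\ref{thm:hilbert} and the identity
\begin{equation}\label{eq:Psi}
\Psi_p(\alpha)=\max_{\theta\in[0,1]}\min\left\{\theta\alpha+(1-\theta)\Theta_p(\alpha),\ \frac\theta p+\frac{1-\theta}2\right\}.
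\end{equation}
To check~\eqref{eq:Psi}, note that the maximum is attained at $\theta=1$ if $\alpha\le1/p$, at $\theta=0$ if $\alpha\ge\tau_p$, and at the crossing point of the two lines otherwise.
\end{proof}

\section{Central extensions of small cancellation groups}\label{sec:central}

Our examples start out as infinitely generated abelian groups. The theorem of this section places them in finitely generated groups without losing compression. Central extensions of small cancellation groups were used for related purposes in~\cite{OOS,Sle2}.

Let $\Gamma$ be a vector space over $\F_2$, spanned by $\gamma_1,\gamma_2,\dots$. Assign to $\gamma_i$ a weight $\ell_i\ge1$ with $\ell_i\gtrsim\log i$. Let $\ell(\gamma)$ be the least total weight of a finite family of generators with sum $\gamma$. Given countably many finitely supported nonnegative measures $\nu_j$ on $\operatorname{Hom}(\Gamma,\F_2)$, put
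\begin{equation}\label{eq:rho}
\varrho(\gamma)=\Big(\sum_j\nu_j\{\chi:\chi(\gamma)=1\}^{p/2}\Big)^{1/p}.
\end{equation}
Every function of this form is subadditive.

\begin{thm}\label{thm:central}
Let $\alpha\in(0,1]$. Assume that $\varrho(\gamma_i)\lesssim\ell_i$, and that $\varrho\gtrsim_a\ell^a$ for every $a\in(0,\alpha)$. Then $\Gamma$ is a central subgroup of a finitely generated group $G$ such that $d_G(\gamma,e)\asymp\ell(\gamma)$ on $\Gamma$ and $\alpha_p^*(G)\ge\alpha$.
\end{thm}

\begin{proof}
Choose distinct words $u_i$ in two letters with $\ell_i\le|u_i|\lesssim\ell_i$, for instance padded binary expansions of $i$. With $72$ further letters $c_1,\dots,c_{72}$, put
$$
w_i=c_1u_ic_2u_i\cdots c_{72}u_i.
$$
Let $\mathcal F$ be the free group on these $74$ letters, let $\mathcal N$ be the normal closure of the $w_i$, and let $Q=\mathcal F/\mathcal N$. A subword of a cyclic shift of $w_i$ that contains two of the letters $c_j$ determines $i$ and its own position. Hence the presentation satisfies the small cancellation condition $C'(1/36)$, and no relator is a proper power.

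We use the following facts about such presentations.
\begin{itemize}
\item Each face of the Cayley complex is bounded by a simple cycle, and the complex is aspherical. Thus the boundary map $\partial$ is injective on $2$-chains~\cite{LS,Hue}.
\item A nonempty reduced word in $\mathcal N$ contains more than $11/12$ of a cyclic shift of a relator or of its inverse. This is Greendlinger's lemma~\cite[Chapter V]{LS}.
\item We have $\alpha_2^*(Q)=1$. Indeed, finitely generated $C'(1/6)$ groups have Assouad--Nagata dimension at most $2$ by Sledd's theorem~\cite{Sle1}, and finite Assouad--Nagata dimension implies Hilbert compression exponent $1$~\cite{Gal}.
\end{itemize}
Write $|f|$ for the perimeter of a face $f$. By the second fact, Dehn's algorithm fills a closed path of length $L$ with faces of total perimeter at most $6L/5$. Together with the first fact, this shows that every integral $2$-chain $z$ satisfies
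\begin{equation}\label{eq:iso}
\frac56\sum_f|z_f|\,|f|\le\|\partial z\|_1.
\end{equation}

Let $\mathcal A$ be a finite nonempty set of faces, and let $n_e$ be the number of them that contain the edge $e$. Apply~\eqref{eq:iso} to the sum of these faces with independent random signs. A sum of $n\ge2$ random signs has expected absolute value at most $n/2$. Hence
$$
\frac56\sum_en_e\le\sum_en_e-\frac12\sum_{e:\,n_e\ge2}n_e.
$$
It follows that some face of $\mathcal A$ shares at most one third of its edges with the other faces of $\mathcal A$.

Let $E$ be the space of real sequences with norm $\|\zeta\|=\sum_i\ell_i|\zeta_i|$, and let $(b_i)$ be its coordinate basis. We claim that there is an antisymmetric $E$-valued function $\eta$ on the oriented edges, of norm at most $3$ on each edge, whose sum around every face labeled $w_i$ is $b_i$. Balls in $E$ are compact for coordinatewise convergence, so it suffices to satisfy the equations of a finite set of faces $\mathcal A$.

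We argue by induction on $|\mathcal A|$. Remove a face $f$ as above, labeled $w_i$, and solve the remaining equations. Then redefine $\eta$ on the unshared edges of $f$, giving them all the same value, so that the equation for $f$ holds. That value has norm at most
$$
\frac{\ell_i+3\cdot|f|/3}{2|f|/3}\le3.
$$
This proves the claim.

For $g\in\mathcal F$, let $\zeta(g)$ be the sum of $\eta$ along the path that starts at the identity and is labeled by $g$. Then $\zeta:\mathcal F\to E$ is $3$-Lipschitz, and
$$
\zeta(yg)=\zeta(y)+\zeta(g),\qquad\zeta(gw_ig^{-1})=b_i\qquad(y\in\mathcal N,\ g\in\mathcal F).
$$
Thus $\zeta$ restricts to a conjugation-invariant homomorphism from $\mathcal N$ onto $\bigoplus_i\Z b_i$. Composing it with $b_i\mapsto\gamma_i$ gives a surjection $\varpi:\mathcal N\to\Gamma$. Define $G=\mathcal F/\ker\varpi$, a central extension of $Q$ by $\Gamma$. Since $w_i$ represents $\gamma_i$, we have $d_G(\gamma,e)\lesssim\ell(\gamma)$. Conversely, if $y\in\mathcal N$ represents $\gamma$, then $\ell(\gamma)\le\|\zeta(y)\|\le3|y|$.

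Regard $\chi(\gamma_i)\in\{0,1\}$ as a real number, and define
$$
\Phi(g)=\Big(\chi\mapsto\exp\Big(\pi\mathrm i\sum_i\zeta_i(g)\chi(\gamma_i)\Big)-1\Big)_j\in\Big(\bigoplus_jL_2(\nu_j;\mathbb C)\Big)_{\ell_p}.
$$
This map is Lipschitz, because $\|\Phi(g)-\Phi(g')\|\le\pi\sum_i|\zeta_i(g)-\zeta_i(g')|\,\varrho(\gamma_i)$. Multiplying $g$ by $y\in\mathcal N$ multiplies the exponential by $(-1)^{\chi(\varpi(y))}$. So $\Phi$ descends to $G$, and $\|\Phi(\gamma g)-\Phi(g)\|=2\varrho(\gamma)$ for $\gamma\in\Gamma$.

Suppose that the images of $g,g'\in G$ in $Q$ are at distance $L$. Write $g'=\gamma gh$ with $\gamma\in\Gamma$ and $d_G(h,e)=L$. Then, for a constant $C$,
$$
d_G(g,g')\lesssim\ell(\gamma)+L,\qquad\|\Phi(g')-\Phi(g)\|\ge2\varrho(\gamma)-CL.
$$
If $CL\le\varrho(\gamma)$, then $\Phi$ separates $g$ and $g'$ by $\gtrsim d_G(g,g')^a$. Otherwise $L\gtrsim d_G(g,g')^a$. So the direct sum of $\Phi$ and an embedding of $Q$ with compression $1-\e$ has compression $a(1-\e)$.
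\end{proof}

\section{Reed--Muller codes and the extremal groups}\label{sec:codes}

It remains to construct the groups in~\eqref{eq:sharp}.

\begin{thm}\label{thm:sharp}
For every $\alpha\in(0,1]$ there is a finitely generated group $G_\alpha$, not virtually cyclic, such that
\begin{equation}\label{eq:profile}
\alpha_{p,\theta}^*(G_\alpha)=\theta\alpha+(1-\theta)\Theta_p(\alpha)\qquad\text{for all }\theta\in[0,1],
\end{equation}
and $\alpha_p^*(C_2\wr G_\alpha)\le\Psi_p(\alpha)$.
\end{thm}

By~\eqref{eq:Psi}, these groups have $\sigma_p(G_\alpha)=\Psi_p(\alpha)$. So the theorem and Corollary~\ref{cor:main} imply~\eqref{eq:sharp}.

For an integer $m\ge4$, let $\F$ be the field with $k=2^{m^2}$ elements, and put $X=\F^m$. Define
\begin{gather*}
M=k^m,\qquad\Lambda=k^{\sqrt m},\qquad n=\big\lfloor(M/k)^{\min\{1,2\alpha\}}\big\rfloor,\\
W=M^{(\alpha-1/2)_+},\qquad U=Wn^{1/2-1/p},\qquad r=U^{1/\alpha}.
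\end{gather*}
We write $A\preceq B$ if $A\le k^CB$ with $C$ independent of $m$. Note that $1\le r\le M$. As $m\to\infty$ we have $k=\Lambda^{o(1)}$ and $\Lambda=M^{o(1)}$, and
\begin{equation}\label{eq:param}
r=M^{1-\frac{\min\{1,2\alpha\}}{p\alpha}+o(1)},\qquad W=r^{\Theta_p(\alpha)+o(1)},\qquad W\sqrt n=M^{\alpha+o(1)}.
\end{equation}

\subsection{The code}

Let $|\cdot|$ denote Hamming weight. Consider the linear code
$$
\C=\Big\{f\in\F^X:\ \sum_{t\in\F}f(x+ty)=0\text{ for all }x,y\in X\Big\}.
$$
It contains all polynomials of degree at most $k-2$. Suppose that $f\in\C$ and $f(x)\ne0$. Then for each $y$ there is $t\ne0$ with $f(x+ty)\ne0$. Hence
\begin{equation}\label{eq:distance}
|f|\ge M/k\qquad\text{for all }f\in\C\setminus\{0\}.
\end{equation}
For $f\in\F^X$ put $\psi_0(f)=\frac Mk\Pr_{x,y}\big[\sum_tf(x+ty)\ne0\big]$, where $x,y\in X$ are uniform. A union bound gives $\psi_0(f)\le|f|$. The next lemma is proved by the self-correction argument of Rubinfeld and Sudan~\cite{RS}.

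\begin{lem}\label{lem:test}
The Hamming distance from $f$ to $\C$ is at most $3k^3\psi_0(f)$.
\end{lem}

\begin{proof}
Put $\delta=k\psi_0(f)/M$. We may assume that $3k^2\delta<1$. Let $f_y(x)=\sum_{t\ne0}f(x+ty)$, and recall that $\F$ has characteristic $2$. Fix $x$ and choose $y,z$ uniformly. With probability at least $1-2k\delta$, both $f_y(x)$ and $f_z(x)$ equal $\sum_{s,t\ne0}f(x+ty+sz)$. So there is a value $g(x)$ with $\Pr_y[f_y(x)\ne g(x)]\le2k\delta$. It follows that $|f-g|\le(2k+1)\delta M$.

To see that $g\in\C$, fix $x,y$ and choose $a,b\in X$ uniformly. With probability at least $1-2k^2\delta-k\delta>0$, we have both $g(x+ty)=f_{a+tb}(x+ty)$ for all $t$, and $\sum_tf(x+sa+t(y+sb))=0$ for all $s\ne0$. Summing the first identities over $t$ gives $\sum_tg(x+ty)=0$.
\end{proof}

Choose $I\subseteq\F$ with $|I|=\lfloor k/(2m)\rfloor$. Then $|I^m|\ge(k/4m)^m\ge M/k$. So $I^m$ contains disjoint sets $J_1,\dots,J_n$ of size $q=\lfloor M/(kn)\rfloor\ge1$. For $y\in I^m$, let $L_y$ be the Lagrange polynomial that equals $1$ at $y$ and vanishes on the rest of $I^m$. Its degree is at most $m(|I|-1)$, so all the products $L_yL_{y'}$ lie in $\C$.

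Put $\lambda_j(f)=\sum_{x\in J_j}f(x)$. The map $(\lambda_j)_j:\C\to\F^n$ is onto; let $\C_0$ be its kernel. Define
$$
\Gamma_m=\F^X/\C_0,\qquad K=\C/\C_0\cong\F^n,
$$
and let $e_1,\dots,e_n$ be the standard basis of $K$. We write $[f]$ for the class of $f$ in $\Gamma_m$.

Let $\kappa$, $\mu$ and $\nu$ be the laws of the pairs
$$
(\gamma,\gamma+[a\mathbf1_y]),\qquad(\gamma,\gamma+e_j),\qquad(\gamma,\gamma+w),
$$
respectively. Here $\gamma\in\Gamma_m$, $a\in\F$, $y\in X$, $j\le n$ and $w\in K$ are independent and uniform. All three measures are symmetric.

\begin{lem}\label{lem:poincare}
We have $\En_\mu\le4k\En_\kappa$. Moreover, every $u:\Gamma_m\to L_p$ satisfies
$$
\int\|\nabla u\|_p^pd\mu\preceq n^{p/2-1}\int\|\nabla u\|_p^pd\kappa.
$$
\end{lem}

\begin{proof}
Each character of $\Gamma_m$ has the form $[f]\mapsto(-1)^{\operatorname{Tr}\langle\xi,f\rangle}$, where $\xi\in\F^X$ is orthogonal to $\C_0$. On $\C$ we have $\langle\xi,\cdot\rangle=\sum_jc_j\lambda_j$ for some $c\in\F^n$. Consider the matrix $(\langle\xi,L_yL_{y'}\rangle)_{y,y'\in I^m}$. It is a sum of $|\xi|$ matrices of rank at most one. It is also diagonal, with exactly $q|c|$ nonzero entries. Therefore $q|c|\le|\xi|$.

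The character changes sign across a random pair with probability $|\xi|/(2M)$ for $\kappa$, at most $|c|/n$ for $\mu$, and $\frac12\mathbf1_{c\ne0}$ for $\nu$. Since $q\ge M/(2kn)$, Parseval's identity gives
$$
\En_\mu\le4k\En_\kappa,\qquad\En_\nu\le2kn\En_\kappa.
$$

For the second assertion we use Matou\v sek's extrapolation argument~\cite{Mat}. We may assume that $u$ is real-valued. Subtract from $u$ its average on each coset of $K$. This preserves $\nabla u$ on the support of $\mu$, and at most doubles $S=\|\nabla u\|_{L_p(\kappa)}$. Now~\eqref{eq:mazur} gives
$$
\|u\|_p^p\le\int|\nabla u|^pd\nu\lesssim\En_\nu(\M u)\preceq n\En_\kappa(\M u)\lesssim n\|u\|_p^{p-2}S^2.
$$
Thus $\|u\|_p\preceq\sqrt n\,S$, and
$$
\int|\nabla u|^pd\mu\lesssim\En_\mu(\M u)\preceq\En_\kappa(\M u)\lesssim\|u\|_p^{p-2}S^2\preceq n^{p/2-1}S^p.\qedhere
$$
\end{proof}

\subsection{The group $G_\alpha$}

For $1\le j\le n$ put
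$$
\psi_j(f)=\Pr_y\Big[\sum_{x\in J_j}\sum_{t\ne0}f(x+ty)\ne0\Big].
$$
A union bound gives $\psi_j(f)\le qk|f|/M\le|f|/n$. If $f\in\C$, the double sum equals $\lambda_j(f)$ for every $y$. Hence the function
$$
\varrho_m=W\Big(\psi_0^{p/2}+\frac1n\sum_{j=1}^n(n\psi_j)^{p/2}\Big)^{1/p}
$$
is well defined on $\Gamma_m$. It has the form~\eqref{eq:rho}, because $\mathbf1_{a\ne0}=2\Pr_{b\in\F}[\operatorname{Tr}(ab)=1]$. For $f\in\F^X$ and $w\in K\cong\F^n$ we have
\begin{equation}\label{eq:rhom}
\varrho_m([f])\le2W\sqrt{|f|},\qquad\varrho_m(w)=U|w|^{1/p}\ge W\sqrt{|w|}.
\end{equation}

We equip $\Gamma_m$ with two kinds of weighted generators:
\begin{itemize}
\item for each nonzero $f\in\F^X$, the element $[f]$ with weight $\Lambda\min\big\{W|f|,(W\sqrt{|f|})^{1/\alpha}\big\}$;
\item each nonzero $w\in K$, with weight $\Lambda\varrho_m(w)^{1/\alpha}\ge\Lambda r$.
\end{itemize}
Since $(W\sqrt s)^{1/\alpha}\ge s$ for $1\le s\le M$, each weight is at least $\Lambda$ times the corresponding Hamming weight. There are at most $(Mk)^s\le2^{\Lambda s}$ vectors of each kind with Hamming weight at most $s$. So $\Gamma_m$ has at most $2^{t+1}$ generators of weight at most $t$, and none if $t<2^m$.

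Let $\Gamma=\bigoplus_{m\ge4}\Gamma_m$, with all these generators listed in order of increasing weight. Then $\ell_i\gtrsim\log i$. Let $\varrho$ be the $\ell_p$-sum of the functions $\Lambda\varrho_m$, where $\Lambda=\Lambda(m)$. By~\eqref{eq:rhom}, $\varrho$ is at most twice the weight on each generator.

Next take a nonzero $\gamma\in\Gamma_m$. By Lemma~\ref{lem:test} we can write $\gamma=[f]+w$ with $w\in K$ and $W\sqrt{|f|}\preceq\varrho_m(\gamma)$. Subadditivity and~\eqref{eq:rhom} give $\varrho_m(w)\preceq\varrho_m(\gamma)$. Therefore
$$
\ell(\gamma)\preceq\Lambda\varrho_m(\gamma)^{1/\alpha}\le\varrho(\gamma)^{1/\alpha}.
$$
Since $\ell(\gamma)\ge\Lambda$ and $k=\Lambda^{o(1)}$, we get $\varrho(\gamma)\gtrsim_a\ell(\gamma)^a$ for every $a<\alpha$, uniformly in $m$. The same holds on all of $\Gamma$, because $\ell$ is additive over the components and a nonzero $\gamma$ has at most $\log_2\ell(\gamma)$ nonzero components.

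Let $G_\alpha$ be the group given by Theorem~\ref{thm:central}. Then $\alpha_p^*(G_\alpha)\ge\alpha$. Since $G_\alpha$ contains the infinite torsion group $\Gamma$, it is not virtually cyclic.

We need one lower bound on distances:
\begin{equation}\label{eq:far}
w\in K\setminus\{0\},\quad|f|\le\frac M{2k}\quad\implies\quad\ell(w+[f])\ge\frac{\Lambda r}{2k}.
\end{equation}
Indeed, a representation that uses a generator of the second kind has weight at least $\Lambda r$. In a representation that uses only the first kind, the Hamming weights add up to at least $M/(2k)\ge r/(2k)$, by~\eqref{eq:distance}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The inequality $\ge$ in~\eqref{eq:profile} follows from~\eqref{eq:interp} and Theorem~\ref{thm:hilbert}. For the reverse inequality, let $u:G_\alpha\to L_p$ and $v:G_\alpha\to L_2$ be Lipschitz. Pairs in the support of $\kappa$ are at distance $\lesssim\Lambda W$. By Lemma~\ref{lem:poincare} and H\"older's inequality,
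$$
\int\|\nabla u\|_p^\theta\|\nabla v\|_2^{1-\theta}d\mu\preceq\Lambda U^\theta W^{1-\theta}=r^{\theta\alpha+(1-\theta)\Theta_p(\alpha)+o(1)}.
$$
By~\eqref{eq:far}, pairs in the support of $\mu$ are at distance at least $r^{1-o(1)}$. Letting $m\to\infty$ proves~\eqref{eq:profile}.

We turn to $C_2\wr G_\alpha$. By Theorem~\ref{thm:formula} its exponent is at most $1/2$, and it is at most $\alpha$ because it contains $G_\alpha$. So we may assume that $1/p<\alpha<\tau_p$. Let $F:C_2\wr G_\alpha\to L_p$ have compression $\beta>1/p$.

Consider the following chain $(Z_s)$ on $C_2^{\Gamma_m}\times\Gamma_m$, started from the uniform measure. A step first resamples the current lamp uniformly, then moves the lamplighter, and then resamples the lamp at the new position. With probability $1/(8k)$ the move is made according to $\mu$, and we call it a \emph{jump}. Otherwise it is made according to $\kappa$.

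Let $\hat\mu$ and $\hat\kappa$ be the conditional laws of these two kinds of steps, and let $\Pi$ be the projection that averages over the current lamp. Then
$$
\En_{\hat\mu}(g)=2\|g-\Pi g\|_2^2+\E_f\,\En_\mu\big((\Pi g)(f,\cdot)\big),
$$
and the same identity holds for $\kappa$. Lemma~\ref{lem:poincare} thus gives $\En_{\hat\mu}\le4k\En_{\hat\kappa}$. So Theorem~\ref{thm:rosenthal} applies to the measures $\frac1{8k}\hat\mu$ and $(1-\frac1{8k})\hat\kappa$.

We have $\|\nabla F\|_p\lesssim\Lambda W$ on the support of $\hat\kappa$. Applying Lemma~\ref{lem:poincare} with the lamps fixed gives $\int\|\nabla F\|_p^pd\hat\mu\preceq(\Lambda U)^p$. For large $m$, let $t$ be the largest even integer not exceeding $n/(2k)$. Then
\begin{equation}\label{eq:baseupper}
\big(\E\|F(Z_t)-F(Z_0)\|_p^p\big)^{1/p}\preceq\Lambda\big(\sqrt n\,W+n^{1/p}U\big)=M^{\alpha+o(1)}.
\end{equation}

Call a jump by $e_j$ \emph{good} if no other jump up to time $t$ uses the index $j$. The expected number of good jumps is at least $t/(16k)$. By~\eqref{eq:far}, the positions reached by distinct good jumps are at distance $\gtrsim\Lambda r/k$ from each other. Given the trajectory, each visited lamp differs from its initial state at time $t$ with probability $1/2$. Hence~\eqref{eq:metric} gives
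$$
\E\,d_{C_2\wr G_\alpha}(Z_t,Z_0)\ge rn\,M^{-o(1)}.
$$
By Jensen's inequality and~\eqref{eq:baseupper}, $(rn)^\beta\le M^{\alpha+o(1)}$. Using~\eqref{eq:param}, we conclude that
$$
\beta\le\frac\alpha{1+\big(1-\frac1{p\alpha}\big)\min\{1,2\alpha\}}=\Psi_p(\alpha).
$$
Since $\Psi_p(\alpha)\ge1/p$, this proves that $\alpha_p^*(C_2\wr G_\alpha)\le\Psi_p(\alpha)$.
\end{proof}

\section{Open problems}

We have identified the threshold on $\alpha_p^*(H)$ that guarantees $\alpha_p^*(C_2\wr H)=1/2$. Below that threshold we make no claim that the last inequality in~\eqref{eq:sharp} is optimal.

\begin{ques}
Given $p>2$ and $\alpha<\tau_p$, what is the infimum of $\alpha_p^*(C_2\wr H)$ over all finitely generated groups $H$ with $\alpha_p^*(H)=\alpha$?
\end{ques}

The groups $G_\alpha$ are built from small cancellation groups, which suggests the following question.

\begin{ques}
Can the inequalities in~\eqref{eq:main} and~\eqref{eq:Theta} be improved when $G$ is amenable?
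\end{ques}

Finally, Theorem~\ref{thm:formula} excludes virtually cyclic base groups.

\begin{ques}
For $p>2$, is $\alpha_p^*(G\wr\Z)$ determined by the function $\theta\mapsto\alpha_{p,\theta}^*(G)$?
\end{ques}

\end{document}
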